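\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{font=\upshape}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
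\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FS}{\mathrm{FS}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Mat}{Mat}

\title[Infinitely many K\"ahler deformation types]{Simply connected symplectic manifolds with infinitely many K\"ahler deformation types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every complex dimension $n\ge23$ we construct a simply connected closed symplectic manifold with infinitely many compatible complex structures, no two of which are joined by deformations through K\"ahler manifolds. Thus the finiteness given by Matsusaka's big theorem for rational symplectic classes fails for real classes, even when the fundamental group is trivial. For large $n$ the manifold can be chosen symplectically deformation equivalent to a projective manifold, although none of these complex structures deforms through K\"ahler manifolds to a projective one. The examples are split projective bundles over the product of a non-algebraic Kummer manifold and a K3 surface. The main step is to determine all their K\"ahler deformations in the large.
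\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A compact K\"ahler manifold is both a complex and a symplectic manifold, and a basic problem is to decide how far the second structure determines the first. If the symplectic class is rational, the compatible complex structures are polarized projective manifolds with a fixed Hilbert polynomial. By Matsusaka's big theorem \cite{Mat72} they form finitely many families. This argument says nothing about an irrational class, and the class is necessarily irrational on a non-projective manifold.

By a \emph{K\"ahler family} we mean a proper holomorphic submersion $\cX\to\Delta$ over a disk whose fibers $X_t$ are connected K\"ahler manifolds. Two compact K\"ahler manifolds have the same \emph{K\"ahler deformation type} if they are joined by a finite chain of such families. No K\"ahler class is required to be preserved. A complex structure on a symplectic manifold $(M,\omega)$ is \emph{compatible} if $\omega$ is a K\"ahler form for it. Two symplectic manifolds are \emph{symplectically deformation equivalent} if, after a diffeomorphism, their forms are joined by a path of symplectic forms.

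\begin{question}\label{q:finite}
Do the compatible complex structures on a closed symplectic manifold belong to finitely many K\"ahler deformation types? Is this true at least for simply connected manifolds?
\end{question}

A related question comes from the Kodaira problem. Voisin \cite{Voi04} found compact K\"ahler manifolds, including simply connected ones, that do not deform to projective manifolds. Her obstruction is the cohomology ring.

\begin{question}\label{q:kodaira}
If a simply connected compact K\"ahler manifold is symplectically deformation equivalent to a projective manifold, does its K\"ahler deformation type contain a projective manifold?
\end{question}

\subsection{Main results}

We answer both questions in the negative.

\begin{theorem}[Theorem~\ref{thm:infinite}]\label{thm:intro-infinite}
For every $n\ge23$ there is a simply connected closed symplectic manifold $(M,\omega)$ of real dimension $2n$ with infinitely many compatible complex structures of pairwise distinct K\"ahler deformation types. None of these types contains a projective manifold.
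\end{theorem}

\begin{theorem}[Theorem~\ref{thm:projective}]\label{thm:intro-projective}
For every sufficiently large $n$, the manifold $(M,\omega)$ in Theorem~\ref{thm:intro-infinite} can be chosen symplectically deformation equivalent to a projective manifold.
\end{theorem}

In particular, neither the diffeomorphism type nor any symplectic deformation invariant decides whether a simply connected K\"ahler manifold deforms, through K\"ahler manifolds, to a projective one. Our examples are uniruled, and we make no claim about chains of families with non-K\"ahler fibers.

Both results rest on a rigidity theorem. We fix a Kummer manifold $K$ of dimension $8$ and certain line bundles $L_{A_1},\dots,L_{A_r}$ on it. A manifold is called \emph{standard} if it has the form
\[
\PP\Bigl(\bigoplus_{i=1}^r L_{A_i}\boxtimes M_i\Bigr)\longrightarrow K\times S,
\]
where $S$ is any K3 surface and the $M_i$ are any line bundles on $S$.

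\begin{theorem}[Theorem~\ref{thm:rigid}]\label{thm:intro-rigid}
If one fiber of a K\"ahler family is standard, then all fibers are standard. Locally on the base, the surface $S$ and the line bundles $M_i$ vary in a holomorphic family.
\end{theorem}

\subsection{Strategy of the proofs}

We begin with Theorem~\ref{thm:intro-rigid}. For $i\ne j$ the bundle $L_{A_i}\otimes L_{A_j}^{-1}$ has no first cohomology and no nonzero meromorphic section. The first property shows that small deformations of a standard manifold are standard. The second controls limits. Since the manifolds are simply connected, no Albanese map produces the base of a limit. We instead use periods and cycle spaces to compare the given family bimeromorphically with a family of standard manifolds. The absence of meromorphic sections keeps the fiber coordinates independent in the limit, so after a rescaling the comparison map is an isomorphism in codimension one. The fiberwise torus action then extends across the limit. Its fixed locus recovers the base, which we identify with a product by the negativity lemma.

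Theorem~\ref{thm:intro-rigid} shows that deformations remember the individual classes $c_1(M_i)-c_1(M_j)$. The smooth topology remembers much less. Suppose that $\sum a_i[L_{A_i}]=0$ in topological $K$-theory, and that $\rho\colon S\to\PP^1$ is a holomorphic map. Then $M_i=\rho^*\cO(a_i)$ gives the same smooth bundle as $M_i=\cO_S$. If the fibers of $\rho$ have very small area, Moser's theorem shows that it also gives the same symplectic manifold. A K3 surface with a suitable irrational symplectic class has compatible complex structures with elliptic fibers of arbitrarily small area. We can therefore make $\rho^*c_1(\cO(1))$ arbitrarily divisible without changing the symplectic manifold. This proves Theorem~\ref{thm:intro-infinite}.

For Theorem~\ref{thm:intro-projective} we arrange six of the line bundles in a regular hexagon. The Chern character of their sum is then algebraic on the Kummer manifold of an abelian variety, although their individual Chern classes are not.

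\subsection{Earlier work}

The moduli space of compatible complex structures on a fixed symplectic manifold was studied by Fujiki--Schumacher \cite{FS88}. For K\"ahler surfaces the smooth structure already allows only finitely many deformation types, by Friedman--Morgan \cite{FM94}. The number of types on one symplectic four-manifold can be arbitrarily large, by Manetti \cite{Man01} and Catanese \cite{Cat09}. In higher dimensions a smooth manifold may carry projective structures with unbounded Chern numbers, as shown by Schreieder--Tasin \cite{ST16}. Such examples do not bear on Question~\ref{q:finite}, because a symplectic form determines the Chern classes.

Demailly--Eckl--Peternell \cite{DEP05} proposed projectivized sums of line bundles on tori as a source of counterexamples to the Kodaira problem, and studied their small deformations. The tori used below, and the passage to Kummer manifolds to kill the fundamental group, are due to Voisin \cite{Voi04}. Her counterexamples, and the simply connected fourfolds of L.~Wang \cite{Wan21}, do not have the homotopy type of a projective manifold; see also the survey \cite{Huy07}. Deformations in the large of tori were determined by Catanese \cite{Cat04}. Our treatment of limits adapts arguments of Matsusaka--Mumford \cite{MM64}, Burns--Rapoport \cite{BR75} and Fujiki \cite{Fuj81}.

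\subsection*{Organization}
Section~\ref{sec:prelim} contains general facts on families and the properties of $K$ and of K3 surfaces that we need. Theorem~\ref{thm:intro-rigid} is proved in Section~\ref{sec:rigid}. The symplectic constructions occupy Section~\ref{sec:symplectic}.

\section{Preliminaries}\label{sec:prelim}

We write $\PP(V)$ for the bundle of lines in $V$ and put $\Delta^*=\Delta\setminus\{0\}$. Maps between families are always over $\Delta$. We identify the cohomology of each fiber with that of the total space. A manifold is \emph{covered by rational curves} if each of its points lies on a rational curve.

\subsection{Small deformations and limits}

We first recall Kodaira's stability theorems.

\begin{theorem}[\cite{Kod63}]\label{thm:stability}
Let $\cX\to\Delta$ be a K\"ahler family. After shrinking $\Delta$ around $0$, the following hold.
\begin{enumerate}[label=(\roman*)]
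\item A compact submanifold $D\subset X_0$ with $H^1(D,N_{D/X_0})=0$ extends to a smooth family of submanifolds of the $X_t$.
\item A submersion $X_0\to B_0$ with connected fibers $F$ satisfying $H^1(F,\cO_F)=0$ extends to a submersion $\cX\to\cB$ onto a smooth deformation of $B_0$.
\end{enumerate}
\end{theorem}

The next two lemmas are variants of standard arguments; compare \cite{BR75,MM64,Fuj81}.

\begin{lemma}\label{lem:graphs}
Let $\cX$ and $\cP$ be K\"ahler families, and suppose that isomorphisms $X_t\cong P_t$ are given for uncountably many $t$. After a nonconstant base change $(\Delta,0)\to(\Delta,0)$, there is a bimeromorphic map $\cX\dashrightarrow\cP$ that is an isomorphism over $\Delta^*$. On the cohomology of the fibers over $\Delta^*$ it acts as one of the given isomorphisms.
\end{lemma}

\begin{proof}
The relative Barlet space of cycles in the fibers of $\cX\times_\Delta\cP$ has countably many irreducible components. One of them, $\mathcal C$, contains the given graphs for uncountably many $t$. The fibers carry K\"ahler forms depending smoothly on $t$. The cycles of $\mathcal C$ are homologous, so their volume is a continuous function of $t$. Hence $\mathcal C\to\Delta$ is proper by Bishop's theorem; see \cite{Lie78} and \cite[Section~5]{DP04}. Its image is analytic and uncountable, so it is $\Delta$.

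The cycles of $\mathcal C$ whose support is finite over both factors form a nonempty Zariski open subset. Such a cycle has degree one over each factor, so it is the graph of an isomorphism. Choose a holomorphic arc in $\mathcal C$ whose center lies over $0$ and whose other points lie in this open subset and over $\Delta^*$. The corresponding family of cycles gives the required map.
\end{proof}

\begin{lemma}\label{lem:proper}
Let $\psi\colon\cX\dashrightarrow\cB$ be a meromorphic map of K\"ahler families that is holomorphic and surjective over $\Delta^*$. Suppose that $B_0$ is not covered by rational curves. Then, after shrinking $\Delta$:
\begin{enumerate}[label=(\roman*)]
\item there are an analytic subset $Z\subsetneq B_0$ and an open set $\cX^\circ\subset\cX$ such that $\psi\colon\cX^\circ\to\cB\setminus Z$ is holomorphic, proper and surjective;
\item this map is a submersion along its fiber over a general point of $B_0$;
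\item if $\psi$ is an isomorphism over $\Delta^*$, then it is an isomorphism in codimension one.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a composition $p\colon\cW\to\cX$ of blow-ups with smooth centers over $X_0$ such that $q=\psi\circ p$ is holomorphic. Let $I$ be the indeterminacy locus of $\psi$, and put $Z=q(p^{-1}(I))$. The fibers of $p$ are rationally chain connected, and $q$ is nonconstant on those over $I$. So every point of $Z$ lies on a rational curve in $B_0$, and $Z\ne B_0$. Set $\cX^\circ=\{x\notin I:\psi(x)\notin Z\}$. Then $p^{-1}(\cX^\circ)=q^{-1}(\cB\setminus Z)$, which gives (i).

Since both families are smooth over $\Delta$, the map is a submersion over each regular value of $\cX^\circ\cap X_0\to B_0\setminus Z$. This proves (ii). In case (iii), the bimeromorphic map $\psi$ sends the prime divisor $X_0$ onto the prime divisor $B_0$. It is therefore an isomorphism at their general points.
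\end{proof}

The following lemma will keep the fiber coordinates of a projective bundle independent in a limit.

\begin{lemma}\label{lem:independent}
Let $q\colon W\to B$ be a surjective holomorphic map of connected compact complex manifolds. Let $V_1,\dots,V_r$ be line bundles on $B$ such that $V_i\otimes V_j^{-1}$ has no nonzero meromorphic section for $i\ne j$. If $u_i$ is a nonzero meromorphic section of $q^*V_i$ for each $i$, then the restrictions of $u_1,\dots,u_r$ to a general fiber are linearly independent meromorphic functions.
\end{lemma}

\begin{proof}
Let $D$ be an effective divisor bounding the poles of the $u_i$. They define nonzero maps from the $V_i^{-1}$ to the torsion-free sheaf $q_*\cO_W(D)$. By generic base change, it suffices to show that the sum of these maps is injective. If it is not, choose a minimal set $I$ of indices for which $\bigoplus_{i\in I}V_i^{-1}\to q_*\cO_W(D)$ has nonzero kernel. Then $|I|\ge2$, and by minimality the kernel projects injectively to each $V_i^{-1}$ with $i\in I$. Comparing two projections gives a nonzero meromorphic section of some $V_i\otimes V_j^{-1}$, a contradiction.
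\end{proof}

\subsection{A Kummer manifold}\label{subsec:kummer}

The polynomial $x^4+x+1$ has no real root. It is irreducible modulo $2$ and has an irreducible cubic factor modulo $3$, so its Galois group is $\mathfrak S_4$. Let $\Gamma=\Z[x]/(x^4+x+1)$, and let $\varphi$ be multiplication by $x$. Choose $J_\Gamma\in\R[\varphi]\cong\C^2$ with $J_\Gamma^2=-1$. Following \cite[Section~1]{Voi04}, consider the complex $2$-tori
\[
\Sigma=(\Gamma_\R,J_\Gamma)/\Gamma,\qquad \widehat\Sigma=(\Gamma_\R^*,-J_\Gamma^{\,t})/\Gamma^*.
\]
Put $T=\Sigma^2\times\widehat\Sigma^2$, and denote its complex structure by $J$. Write tangent vectors as $(x,y)$, with $x\in\Gamma_\R^2$ and $y\in(\Gamma_\R^*)^2$. For $A\in\Mat_2(\Z[\varphi])$ set
\[
\lambda_A\bigl((x,y),(x',y')\bigr)=\langle Ax,y'\rangle-\langle Ax',y\rangle .
\]
This form is integral and $J$-invariant, so $\lambda_A\in\NS(T)$. We call a set of such matrices \emph{rigidifying} if its $\Q$-span contains $\Mat_2(\Q)$ and $\varphi I$.

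\begin{lemma}\label{lem:torus}
\begin{enumerate}[label=(\roman*)]
\item The torus $T$ contains no curves and no divisors.
\item If $A\ne0$, every line bundle on $T$ with first Chern class $\lambda_A$ has $H^0=H^1=0$.
\item Only finitely many linear complex structures preserve $\lambda_A$ for all $A$ in a rigidifying set.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $\Q(\varphi)^\times$ acts on $H^2(\Sigma,\Q)$ with six distinct characters, which the Galois group permutes transitively. The action is thus irreducible. It preserves the proper subspace $\NS(\Sigma)_\Q$, so $\NS(\Sigma)=0$; this is \cite[Lemma~1]{Voi04}. The same holds for $\widehat\Sigma$. Hence these tori contain no curves, and neither does $T$. They are also simple and non-algebraic, so $T$ has no nonzero abelian variety as a quotient. A nonzero effective divisor would produce such a quotient.

(ii) Modulo the kernel of $\lambda_A$, the $x$-space and the $y$-space are complementary isotropic subspaces of complex dimension $2\operatorname{rank}A$. So the Hermitian form of $\lambda_A$ has $2\operatorname{rank}A\ge2$ negative eigenvalues. Cohomology vanishes in all degrees below this number \cite[Theorem~3.4.5]{BL04}.

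(iii) Let $J_1$ be such a complex structure. The form $\lambda_I$ is nondegenerate, and $\lambda_A=\lambda_I(\widetilde A\,\cdot,\cdot)$ with $\widetilde A=(A,A^t)$. So $J_1$ commutes with $\widetilde A$ for $A\in\Mat_2(\Q)$ and for $A=\varphi I$. It then commutes with
\[
\widetilde A\widetilde B-\widetilde{AB}=(0,[A^t,B^t])\qquad(A,B\in\Mat_2(\Q)).
\]
Taking the commutator invertible shows that $J_1$ preserves the $x$-space and the $y$-space. On the $x$-space it commutes with $\Mat_2(\R[\varphi])$, so it is one of the four square roots of $-1$ in $\R[\varphi]$. Invariance of $\lambda_I$ then determines it on the $y$-space.
\end{proof}

Let $\beta\colon K\to T/\{\pm1\}$ be the blow-up of the singular points. Then $K$ is a compact K\"ahler manifold of dimension $8$, and it is simply connected \cite{Spa56}. Each exceptional divisor is a $\PP^7$ with normal bundle $\cO(-2)$. We regard $\beta^*$ as an injective ring homomorphism $H^{\mathrm{even}}(T,\Q)\to H^*(K,\Q)$.

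If $N$ is a line bundle on $T$ of class $\lambda_A$, then $N\otimes(-1)^*N$ descends to $T/\{\pm1\}$. Let $L_A$ be the pullback of the descended bundle to $K$. Thus
\[
c_1(L_A)=\beta^*(2\lambda_A).
\]
Line bundles on $K$ are determined by their rational Chern classes, so $L_{A+B}\cong L_A\otimes L_B$.

\begin{lemma}\label{lem:kummer}
\begin{enumerate}[label=(\roman*)]
\item Every curve in $K$ lies in an exceptional divisor, and every meromorphic function on $K$ is constant.
\item If $A\ne0$, then $L_A$ has no nonzero meromorphic section and $H^1(K,L_A)=0$.
\item Let $\cK\to\Delta$ be a deformation of $K$ to which $L_A$ extends for all $A$ in a rigidifying set. Then $\cK$ is trivial near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) and the first half of (ii) follow from Lemma~\ref{lem:torus}(i). Since quotient singularities are rational, $H^1(K,L_A)$ is a summand of $H^1(T,N\otimes(-1)^*N)$. This vanishes by Lemma~\ref{lem:torus}(ii).

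For (iii), note that the $(\pm1)$-invariant local vector fields on $T$ vanish at the fixed points, and so lift to $K$. Hence $\beta_*T_K$ is the sheaf of invariant vector fields. We also have $R^1\beta_*T_K=0$ by the theorem on formal functions, because $T_{\PP^7}(2m)$ and $\cO_{\PP^7}(2m-2)$ have no $H^1$. It follows that
\[
H^1(K,T_K)\cong H^1(T,T_T)^{\pm1}=H^1(T,T_T).
\]
Apply the Kummer construction to the Kuranishi family of $T$. The Kodaira--Spencer map of the resulting family is injective, as one sees on the complement of the fixed points. It is therefore bijective, and the family is complete \cite[Theorem~6.1]{Kod86}. So near $0$ the family $\cK$ comes from a family $J_t$ of linear complex structures with $J_0=J$. The relevant $\lambda_A$ stay of type $(1,1)$, and $J_t$ is constant by Lemma~\ref{lem:torus}(iii).
\end{proof}

\subsection{K3 surfaces with small elliptic fibers}

We use the following classical facts, for which see \cite[Chapters~6--8]{Huy16}. Every K3 surface is K\"ahler, and none is covered by rational curves. The period map of marked K3 surfaces is surjective and is a local isomorphism on Kuranishi spaces. Hodge isometric K3 surfaces are isomorphic, and a Hodge isometry matching two K\"ahler classes comes from an isomorphism. The K\"ahler cone is one of the chambers into which the $(-2)$-classes cut the positive cone, and the Weyl group permutes these chambers transitively.

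Let $\omega_\FS$ be the Fubini--Study form of area one on $\PP^1$.

\begin{lemma}\label{lem:k3}
There is a closed symplectic four-manifold $(S_*,\omega_*)$ with the following property. For infinitely many integers $N>0$ there are a K3 surface $S_N$, a K\"ahler class $\kappa_N$, a nonzero class $e_N\in H^2(S_N,\Z)$ and a holomorphic map $\rho_N\colon S_N\to\PP^1$ such that:
\begin{enumerate}[label=(\roman*)]
\item $S_N$, with any K\"ahler form of class $\kappa_N$, is symplectomorphic to $(S_*,\omega_*)$;
\item $\rho_N^*[\omega_\FS]=Ne_N$, and $\kappa_N-N^2e_N$ is a K\"ahler class.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the K3 lattice. Choose $\kappa\in\Lambda_\R$ with $\kappa^2>0$ whose coordinates are linearly independent over $\Q$. Then no nonzero element of $\Lambda$ is orthogonal to $\kappa$. Let $\Omega_\kappa$ be the set of periods orthogonal to $\kappa$. It has two connected components, since $\kappa^\perp$ has signature $(2,19)$.

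Each point of $\Omega_\kappa$ is the period of a marked K3 surface on which $\kappa$ is K\"ahler, and this marked surface is unique up to isomorphism. By Moser's theorem \cite[Section~3.2]{MS17} it determines a symplectic manifold up to symplectomorphism. The class $\kappa$ stays K\"ahler on the small deformations with period in $\Omega_\kappa$. So, again by Moser's theorem, the symplectomorphism type is locally constant on $\Omega_\kappa$. It takes at most two values.

On an isotropic sublattice of rank two, the values of $\kappa$ are dense in $\R$. Hence for every $N$ there is a primitive $e_N\in\Lambda$ with
\[
e_N^2=0,\qquad 0<\kappa\cdot e_N<\kappa^2/(2N^2).
\]
The plane $\R\kappa+\R e_N$ has signature $(1,1)$ and meets $\Lambda$ in $\Z e_N$. A very general period orthogonal to it therefore gives a K3 surface $S_N$ with $\Pic(S_N)=\Z e_N$ on which $\kappa_N=\kappa$ is K\"ahler. There are no $(-2)$-classes, so the K\"ahler cone is the positive cone. It contains $\kappa-N^2e_N$.

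By Riemann--Roch, the linear system of $e_N$ contains a pencil. Its members are irreducible because $\Pic(S_N)=\Z e_N$, and they are disjoint because $e_N^2=0$. Let $\rho_N$ be the map defined by this pencil, followed by a self-map of $\PP^1$ of degree $N$. Finally, keep an infinite set of $N$ with a common symplectomorphism type.
\end{proof}

\section{Deformations in the large}\label{sec:rigid}

Throughout this section we fix a rigidifying set of distinct matrices $A_1=0,A_2,\dots,A_r$.

\begin{definition}\label{def:standard}
A manifold is \emph{standard} if it is isomorphic to $\PP(V_1\oplus\dots\oplus V_r)$, where $V_i=L_{A_i}\boxtimes M_i$ on $B=K\times S$, for some K3 surface $S$ and line bundles $M_i$ on $S$. A \emph{standard family} is defined in the same way from a family $\cS\to\Delta$ of K3 surfaces and line bundles $\cM_i$ on $\cS$. For a standard manifold $X$, let $\tau(X)$ be the order of the torsion subgroup of
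\[
H^2(B,\Z)\big/\bigl\langle c_1(V_i)-c_1(V_j):1\le i,j\le r\bigr\rangle .
\]
\end{definition}

By Lemma~\ref{lem:kummer}(i), the base $B$ is not covered by rational curves. So an isomorphism of standard manifolds maps some fiber to a fiber. It then preserves the homology class of a line in a fiber, and so maps every fiber to a fiber. Thus it identifies the two bases and, up to a twist by a line bundle, the two vector bundles. By the Krull--Schmidt theorem \cite{Ati56}, $\tau(X)$ depends only on $X$.

\begin{theorem}\label{thm:rigid}
A K\"ahler family with one standard fiber is a standard family near every point of $\Delta$. In particular all its fibers are standard, and $\tau(X_t)$ is independent of $t$.
\end{theorem}

We prove it after three propositions. By Lemma~\ref{lem:kummer}(ii) and the K\"unneth formula, for $i\ne j$ we have
\begin{equation}\label{eq:two}
H^1(B,V_i\otimes V_j^{-1})=0,\quad\text{and $V_i\otimes V_j^{-1}$ has no nonzero meromorphic section.}
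\end{equation}

\subsection{Small deformations}

\begin{proposition}\label{prop:open}
A K\"ahler family $\cX$ with standard central fiber is a standard family near $0$, and its presentation extends any given presentation of $X_0$, up to a common twist of the $M_i$.
\end{proposition}

\begin{proof}
We shrink $\Delta$ as needed. By Theorem~\ref{thm:stability}(ii), the projection $\pi\colon X_0\to B$ extends to a submersion $\Pi\colon\cX\to\cB$. Its fibers are isomorphic to $\PP^{r-1}$, since projective space is locally rigid. The same theorem applies to the two projections of $B$. It gives $\cB\cong\cK\times_\Delta\cS$ for deformations $\cK$ of $K$ and $\cS$ of $S$.

The divisor $D_i=\PP(\bigoplus_{j\ne i}V_j)$ has normal bundle $\cO(1)\otimes\pi^*V_i$. By \eqref{eq:two},
\[
H^1(D_i,N_{D_i/X_0})=\bigoplus_{j\ne i}H^1(B,V_i\otimes V_j^{-1})=0 .
\]
So $D_i$ extends to a divisor $\cD_i\subset\cX$. The $\cD_i$ have empty intersection and cut out hyperplanes on the fibers of $\Pi$. Hence $\cO(\cD_i-\cD_1)=\Pi^*\cV_i$ for line bundles $\cV_i$ extending $V_i\otimes V_1^{-1}$. The equations of the $\cD_i$ embed $\cO(-\cD_1)$ as a subbundle of $\Pi^*\bigoplus\cV_i$. The resulting map $\cX\to\PP(\bigoplus\cV_i)$ is an isomorphism on each fiber over $\cB$, so it is an isomorphism.

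Since $K$ and $S$ are simply connected, $\cV_i$ is the product of a line bundle from $\cK$ and one from $\cS$. The first factor extends $L_{A_i}$. By Lemma~\ref{lem:kummer}(iii) we have $\cK=K\times\Delta$, and then the first factor is the pullback of $L_{A_i}$.
\end{proof}

\subsection{Limits}

We first treat the base.

\begin{proposition}\label{prop:base}
Let $\cB'$ be a K\"ahler family and $\cS$ a family of K3 surfaces. Let $\psi\colon\cB'\dashrightarrow K\times\cS$ be a bimeromorphic map that is an isomorphism over $\Delta^*$. After shrinking $\Delta$, there is a family $\cS'$ of K3 surfaces, identified with $\cS$ over $\Delta^*$, such that $\psi$ extends to an isomorphism $\cB'\cong K\times\cS'$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:proper} to $\cB'\dashrightarrow K\times\Delta$. For general $k\in K$, the preimage $\cS'\subset\cB'$ of $\{k\}\times\Delta$ is a smooth proper family. The map $\psi$ identifies it bimeromorphically with $\cS$, and isomorphically over $\Delta^*$. In particular its fibers are K3 surfaces. We now regard $\psi$ as a map to $K\times\cS'$. It is the identity from $\cS'$ to $\{k\}\times\cS'$ over $\Delta^*$, and it is an isomorphism in codimension one by Lemma~\ref{lem:proper}(iii).

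Let $\alpha\in H^2(\cB',\R)$ restrict to a K\"ahler class on $B_0'$. Removing an analytic set of codimension at least two does not change $H^2$. So $\alpha$ corresponds to a class
\[
\alpha'=\alpha_K+\alpha_S\in H^2(K,\R)\oplus H^2(\cS',\R).
\]
Restricting to a fiber over $\Delta^*$ shows that $\alpha_S=\alpha|_{\cS'}$, which is K\"ahler on $S_0'$. Let $\ell$ be a line in an exceptional divisor of $K$, and let $s$ be a section of $\cS'\to\Delta$. The closure of $\psi^{-1}(\ell\times s(\Delta^*))$ is an analytic surface, proper over $\Delta$. Its central fiber is a nonzero effective curve, so $\alpha_K\cdot\ell>0$. By Lemma~\ref{lem:kummer}(i), $\alpha'$ is positive on every curve in $K\times S_0'$.

Choose a common resolution $p\colon\cW\to\cB'$, $q\colon\cW\to K\times\cS'$, with both maps projective and isomorphic over $\Delta^*$. The two maps have the same exceptional divisors, and
\[
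p^*\alpha-q^*\alpha'=[G]
\]
for an $\R$-divisor $G$ supported on them. Now $-G$ is $p$-nef and $G$ is $q$-nef. The negativity lemma states that an exceptional divisor whose negative is relatively nef is effective (see \cite[Lemma~3.39]{KM98}, whose proof applies to projective analytic morphisms). It gives $G=0$. Hence $p$ and $q$ contract the same curves. Their fibers are connected and projective, so $\psi$ is an isomorphism.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $\cX$ be a K\"ahler family and $\cP=\PP(\bigoplus\cV_i)\to K\times\cS$ a standard family. Let $\Phi\colon\cX\dashrightarrow\cP$ be a bimeromorphic map that is an isomorphism over $\Delta^*$. Then $\cX$ is a standard family near $0$. Over $\Delta^*$ its projection to the K3 surfaces is the one given by $\Phi$.
\end{proposition}

\begin{proof}
We first rescale $\Phi$ so that it contracts no divisor. We then transport the torus action from $\cP$ and use it to recover the bundle structure.

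\smallskip
Step 1. \emph{We may assume that $\Phi$ is an isomorphism in codimension one.} Apply Lemma~\ref{lem:proper} to the composite $\psi\colon\cX\dashrightarrow K\times\cS$. Its fiber $F$ over a general point of $K\times S_0$ is a K\"ahler manifold diffeomorphic to $\PP^{r-1}$. Hence $F\cong\PP^{r-1}$ by the theorem of Hirzebruch--Kodaira and Yau \cite{HK57,Yau77}.

Let $\xi_1,\dots,\xi_r$ be the homogeneous fiber coordinates on $\cP$. Let $\cD_i\subset\cX$ be the closure of the divisor given over $\Delta^*$ by $\Phi^*\xi_i=0$. The ratio $\Phi^*(\xi_i/\xi_1)$ is a meromorphic section of $\psi^*(\cV_i\otimes\cV_1^{-1})$. Let $m_i$ be its order along $X_0$. After composing $\Phi$ with the bimeromorphic automorphism $\xi_i\mapsto t^{-m_i}\xi_i$ of $\cP$, we may assume that all $m_i$ vanish. The ratio then has divisor $\cD_i-\cD_1$ on $\cX^\circ$, and it restricts to a nonzero meromorphic section $u_i$ on $X_0$.

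For general $F$, the divisor $\cD_i\cap F$ is a limit of hyperplanes, so it is a hyperplane. Thus $u_i|_F=\ell_i/\ell_1$ for linear forms $\ell_i$ on $F$. By \eqref{eq:two} we can apply Lemma~\ref{lem:independent} to a resolution of $X_0\dashrightarrow K\times S_0$. It shows that the $\ell_i$ are linearly independent. So $\Phi$ maps $F$ onto a fiber of $P_0\to K\times S_0$, and hence maps $X_0$ onto $P_0$. This proves the assertion.

\smallskip
Step 2. \emph{The torus action extends.} The group $(\C^*)^r$ acts on $\cP$ by scaling the coordinates. By Step 1 and Hartogs' theorem, its generating vector fields are holomorphic on $\cX$. They are tangent to the compact fibers, so they are complete. Their flows commute and are periodic over $\Delta^*$, hence everywhere. Thus $(\C^*)^r$ acts on $\cX$ over $\Delta$.

Consider the subgroup $\C^*$ acting by $z\cdot[\xi_1:\dots:\xi_r]=[\xi_1:z\xi_2:\dots:z\xi_r]$. Its fixed locus in $\cX$ is a closed submanifold. At a fixed point the equivariant surjection $T_x\cX\to T_t\Delta$ stays surjective on invariant vectors. So the fixed locus is smooth and proper over $\Delta$, and its components and normal weights can be read off over $\Delta^*$. There are two components. One is the closure $\cB'$ of $\PP(\cV_1)|_{\Delta^*}$, with all normal weights $1$. The other is $\cD_1$, with normal weight $-1$.

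\smallskip
Step 3. \emph{The family $\cX$ is a projective bundle over $\cB'$.} For a $\C^*$-action with a fixed point on a compact K\"ahler manifold, every orbit has a limit as $z\to0$ and as $z\to\infty$ \cite{CS78}. In view of the weights, a nonconstant orbit in $\cX$ tends to $\cB'$ at $0$ and to $\cD_1$ at $\infty$. Let $\cN$ be the normal bundle of $\cB'$. The map
\[
\cX\setminus\cD_1\longrightarrow\cN,\qquad x\longmapsto\frac{d}{dz}\Big|_{z=0}(z\cdot x),
\]
is equivariant. In linearizing coordinates near $\cB'$ it is the identity. Every point of either side is moved close to $\cB'$ by the action, so the map is an isomorphism.

In the same way, $\cX\setminus\cB'$ is the total space of the normal bundle of $\cD_1$. Therefore $\cD_1$ is the quotient $\PP(\cN)$ of $\cN$ minus its zero section, and $\cX\setminus\cB'$ is the line bundle of weight $-1$ associated with this principal $\C^*$-bundle. This is the description of $\PP(\cO\oplus\cN)$ by its two usual open sets. Hence $\cX\cong\PP(\cO\oplus\cN)$.

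\smallskip
Step 4. \emph{Conclusion.} The action of the full torus splits $\cN$ into line bundles $\cN_2,\dots,\cN_r$, with $\cN_i=\cV_i\otimes\cV_1^{-1}$ over $\Delta^*$. The restriction of $\Phi$ to $\cB'$ satisfies the hypotheses of Proposition~\ref{prop:base}, so $\cB'\cong K\times\cS'$. Comparing Chern classes over $\Delta^*$ gives $\cN_i\cong L_{A_i}\boxtimes\cM_i'$ for line bundles $\cM_i'$ on $\cS'$.
\end{proof}

\subsection{Proof of the rigidity theorem}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Choose a presentation of the standard fiber, and let $\Lambda\subset H^2(\cX,\Z)$ be the pullback of $H^2(S,\Z)$. There is a nonzero class $\eta\in H^4(\cX,\Z)$ with $a\cup b=(a\cdot b)\,\eta$ for $a,b\in\Lambda$. In particular the subgroup $\Lambda$ determines its unimodular form of signature $(3,19)$.

Let $\Omega\subset\Delta$ be the set of $t$ for which $X_t$ has a standard presentation giving this same subgroup $\Lambda$. It is nonempty, and it is open by Proposition~\ref{prop:open}. It suffices to show that it is closed. Let $t_0$ be a point of its closure; we may assume $t_0=0$.

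The spaces $H^{2,0}(X_t)$ form a holomorphic subbundle $\mathcal F$ of $H^2(\cX,\C)\otimes\cO_\Delta$. The kernel of
\[
\Lambda\otimes\cO_\Delta\longrightarrow\bigl(H^2(\cX,\C)\otimes\cO_\Delta\bigr)/\mathcal F
\]
has rank one over $\Omega$, so it is a line subbundle over $\Delta$. Let $\sigma_t$ generate it. By the identity theorem, $\sigma_t\cdot\sigma_t=0$ for all $t$. Since $\sigma_t$ is the class of a nonzero holomorphic $2$-form on a K\"ahler manifold, we have $\sigma_t\cup\bar\sigma_t\ne0$. Hence $\sigma_t\cdot\bar\sigma_t$ never vanishes, and it is positive by continuity. So $t\mapsto[\sigma_t]$ maps $\Delta$ holomorphically to the K3 period domain. After shrinking $\Delta$ around $0$, it is the period map of a marked family $\cS\to\Delta$ of K3 surfaces.

The open set $\Omega$ still meets $\Delta$. For $t\in\Omega$, the K3 surface in the presentation of $X_t$ is isomorphic to $S_t$ by the Torelli theorem. For all but countably many $t$, every line bundle on $S_t$ extends to $\cS$. As $\Pic(\cS)$ is countable, a single standard family $\cP\to K\times\cS$ satisfies $X_t\cong P_t$ for uncountably many $t$, by isomorphisms matching $\Lambda$ with $H^2(S_t,\Z)$. Lemma~\ref{lem:graphs} and Proposition~\ref{prop:limit} now show that $0\in\Omega$.

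Thus $\Omega=\Delta$. By Proposition~\ref{prop:open} the family is locally standard, and $\tau$ is constant in a standard family.
\end{proof}

\section{The symplectic constructions}\label{sec:symplectic}

We use the usual coupling forms on a projective bundle; see \cite[Chapter~6]{MS17}. Let $V$ be a smooth Hermitian vector bundle on a compact manifold $B$, with projection $\pi\colon\PP(V)\to B$. Let $\Theta_0,\Theta_1$ be closed $2$-forms representing $c_1(\cO(1))$ that restrict to the Fubini--Study form on every fiber. Put $\Theta_s=(1-s)\Theta_0+s\Theta_1$.

At a point $p$ over $b$, the $\Theta_s$-orthogonal complement of the vertical space projects isomorphically to $T_bB$. Restricting $\Theta_s$ to it gives a $2$-form $\theta_{s,p}$ on $T_bB$. These forms are uniformly bounded for $s\in[0,1]$ and $p\in\PP(V)$. For a $2$-form $\omega$ on $B$,
\begin{equation}\label{eq:coupling}
\Theta_s+\pi^*\omega\text{ is nondegenerate at }p\iff\theta_{s,p}+\omega_b\text{ is nondegenerate.}
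\end{equation}
Suppose that $V$ is holomorphic and that $\Theta_s$ is the Chern form of $\cO(1)$ for the Hermitian metric. If $\omega$ is a closed $(1,1)$-form and all $\theta_{s,p}+\omega_b$ are positive on complex lines, then $\Theta_s+\pi^*\omega$ is K\"ahler. From now on we omit pullbacks under projections from the notation.

We also use the stable range: two complex vector bundles of rank $r$ on a compact manifold of real dimension at most $2r$ are isomorphic if they have the same class in topological $K$-theory \cite[Chapter~9]{Hus94}. The isomorphism can be taken unitary for any given Hermitian metrics.

\subsection{Infinitely many deformation types}

Assume now that the rigidifying set satisfies
\begin{equation}\label{eq:labels}
A_i=(i-1)I\qquad(1\le i\le10).
\end{equation}
Such a set exists for every $r\ge14$: add $\varphi I$, three integral matrices completing $I$ to a basis of $\Mat_2(\Q)$, and further multiples of $I$. Put
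\[
Y=\PP(L_{A_1}\oplus\dots\oplus L_{A_r})\longrightarrow K .
\]
Then $Y\times S_*$ is simply connected and has real dimension $2(r+9)$. So the next result contains Theorem~\ref{thm:intro-infinite}.

\begin{theorem}\label{thm:infinite}
There is a K\"ahler form $\omega_Y$ on $Y$ such that $(M,\omega)=(Y\times S_*,\omega_Y+\omega_*)$ has infinitely many compatible complex structures of pairwise distinct K\"ahler deformation types. None of these types contains a projective manifold.
\end{theorem}

\begin{proof}
Step 1. \emph{A smooth isomorphism over $K\times\PP^1$.} Put $a_i=(-1)^{i-1}\binom{9}{i-1}$ for $i\le10$ and $a_i=0$ for $i>10$. On $K\times\PP^1$ consider
\[
W_0=\bigoplus_iL_{A_i}\boxtimes\cO,\qquad W_1=\bigoplus_iL_{A_i}\boxtimes\cO(a_i).
\]
On $\PP^1$ we have $[\cO(a)]-1=a([\cO(1)]-1)$ in $K$-theory. So \eqref{eq:labels} gives
\[
[W_1]-[W_0]=(1-[L_I])^9\boxtimes([\cO(1)]-1).
\]
This vanishes, because $K$ has real dimension $16$ and $L_I$ is therefore pulled back from $\PP^8$ by a continuous map. Choose Hermitian metrics on both bundles, the one on $W_0$ being pulled back from $K$. Since $r\ge9$, we may identify $W_0$ and $W_1$ as smooth Hermitian bundles. Let $\Theta_0,\Theta_1$ be the two Chern forms of $\cO(1)$ on the common projectivization.

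Fix a K\"ahler form $\omega_K$ on $K$. Choose $C>0$ so large that every form
\begin{equation}\label{eq:tame}
\theta_{s,p}+C(\omega_K+\omega_\FS)
\end{equation}
is positive on the complex lines tangent to $K\times\PP^1$. The form $\Theta_0$ is pulled back from $Y$, and $\omega_Y=\Theta_0+C\omega_K$ is a K\"ahler form on $Y$. All these choices are independent of the integer $N$ below.

\smallskip
Step 2. \emph{The complex structures.} Take $N\ge C$ as in Lemma~\ref{lem:k3}. The class $\kappa_N-CNe_N$ lies between the K\"ahler classes $\kappa_N$ and $\kappa_N-N^2e_N$, so it contains a K\"ahler form $\omega_N'$. Put $h=\mathrm{id}\times\rho_N\colon K\times S_N\to K\times\PP^1$, and use the same letter for the induced map of projective bundles. The manifold
\[
X_N=\PP(h^*W_1)=\PP\Bigl(\bigoplus_iL_{A_i}\boxtimes\rho_N^*\cO(a_i)\Bigr)
\]
is standard. Step 1 identifies it smoothly with $\PP(h^*W_0)=Y\times S_N$. On this smooth manifold consider the cohomologous closed forms
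\[
\Omega_s=h^*(\Theta_s+C\omega_K+C\omega_\FS)+\omega_N',\qquad0\le s\le1 .
\]
The horizontal part of $\Omega_s$ is the pullback of \eqref{eq:tame} under $dh$, plus $\omega_N'$. Evaluate it on the complex line spanned by a nonzero vector $(v,w)\in TK\oplus TS_N$. Both terms are nonnegative, since $h$ is holomorphic. The first is positive if $v\ne0$, and the second is positive if $w\ne0$. By \eqref{eq:coupling}, every $\Omega_s$ is symplectic, and $\Omega_1$ is a K\"ahler form on $X_N$.

By Moser's theorem, $(X_N,\Omega_1)$ is symplectomorphic to $Y\times S_N$ with the form
\[
\Omega_0=\omega_Y+(C\rho_N^*\omega_\FS+\omega_N').
\]
The form in parentheses is a K\"ahler form of class $\kappa_N$. By Lemma~\ref{lem:k3}(i), $(X_N,\Omega_1)$ is symplectomorphic to $(M,\omega)$.

\smallskip
Step 3. \emph{The deformation types.} The summands defining $X_N$ have Chern classes
\[
c_i=c_1(L_{A_i})+a_iNe_N\in H^2(K,\Z)\oplus H^2(S_N,\Z).
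\]
Let $H$ be the subgroup generated by their differences. It contains $c_1-2c_2+c_3=55Ne_N$, and its projection to $H^2(S_N,\Z)$ lies in $\Z Ne_N$. So the image of $e_N$ modulo $H$ has finite order divisible by $N$. Hence $\tau(X_N)\ge N$, and $\tau(X_N)$ takes infinitely many values. By Theorem~\ref{thm:rigid}, $\tau$ is an invariant of the K\"ahler deformation type.

The same theorem shows that every manifold in these types is standard. A standard manifold contains a copy of $K$, so it is not projective by Lemma~\ref{lem:kummer}(i).
\end{proof}

\subsection{A projective manifold in the same symplectic deformation class}

We first record how to remove a negative term from a $K$-theory class.

\begin{lemma}\label{lem:padding}
Let $N,Q_1,\dots,Q_{81}$ be holomorphic line bundles on a projective manifold of dimension $8$. Then $\sum[Q_l]-[N]$ is the class of a holomorphic vector bundle.
\end{lemma}

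\begin{proof}
Choose a line bundle $G$ such that $N\otimes G^{-1}$ and all $Q_l\otimes G^{-1}$ are globally generated. General sections of nine globally generated line bundles have no common zero. So $G$ is a subbundle of the sum of any nine of the $Q_l$, and there is a surjection $G^{\oplus9}\to N$. Divide the $Q_l$ into nine groups of nine. The sum of the nine quotient bundles and the kernel of the surjection has the required class.
\end{proof}

\begin{theorem}\label{thm:projective}
For every sufficiently large $r$, the matrices $A_i$ can be chosen so that the manifold $(M,\omega)$ of Theorem~\ref{thm:infinite} is symplectically deformation equivalent to a projective manifold.
\end{theorem}

\begin{proof}
Every K3 surface has projective small deformations. So it suffices to prove the assertion for $(Y,\omega_Y)$.

\smallskip
Step 1. \emph{A projective Kummer manifold.} Put
\[
R=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\qquad U=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad j=\frac{2R+I}{\sqrt3}.
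\]
Then $j^2=-I$, $R=e^{2\pi j/3}$ and $Uj=-jU$. The matrices $I,R,U,UR$ form a basis of $\Mat_2(\Q)$. Let $J'$ act by $j$ on the $x$-space and by $-j^t$ on the $y$-space, and let $T'$ be the resulting complex torus.

Since $\sqrt3J'$ is rational, $H^{1,1}(T')$ is defined over $\Q$. So $T'$ is an abelian variety and its Kummer manifold $K'$ is projective. Moreover $H^{k,k}(T')$ is spanned by products of $(1,1)$-classes. Hence every rational Hodge class on $T'$ is a rational polynomial in divisor classes.

For a real vector space $P$ of dimension four, the doubling of a complex structure on $P$ and the structure $1\otimes j$ induce the same orientation on $P\otimes\R^2$. The same holds with $-j^t$ in place of $j$. So $J$ and $J'$ induce the same orientation and are joined by a path of linear complex structures. The corresponding family of Kummer manifolds identifies $K$ with $K'$ smoothly, compatibly with $\beta^*$. It also gives a path $\omega_s$ of symplectic forms, with $\omega_0$ K\"ahler on $K$ and $\omega_1$ K\"ahler on $K'$. We regard each $L_A$ as a smooth line bundle on $K'$.

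\smallskip
Step 2. \emph{The hexagon.} Extend $A\mapsto\lambda_A$ linearly to matrices with complex coefficients. For $\vartheta\in\R$ we have
\begin{equation}\label{eq:rotation}
(e^{\vartheta J'})^*\lambda_A=\lambda_{e^{-\vartheta j}Ae^{\vartheta j}} .
\end{equation}
The classes fixed by this circle action are the sums of classes of type $(k,k)$ on $T'$. In particular, $L_A$ has a holomorphic structure on $K'$ whenever $A$ commutes with $j$.

Consider the six integral matrices
\[
\mathcal H=\{Ue^{k\pi j/3}:0\le k\le5\}=\{\pm U,\pm UR,\pm UR^2\}.
\]
With $w=\frac12\lambda_{U(I-\mathrm ij)}$ we have $\lambda_{Ue^{\vartheta j}}=e^{\mathrm i\vartheta}w+e^{-\mathrm i\vartheta}\bar w$. The complex $2\times2$ matrix $U(I-\mathrm ij)$ has rank one. So $w$ is a sum of four decomposable $2$-forms, and $w^5=0$. In a sum over $\mathcal H$, only the monomials $w^a\bar w^b$ with $a\equiv b\pmod6$ survive. As $a,b\le4$, we obtain
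\[
\sum_{A\in\mathcal H}\exp(2\lambda_A)=6\sum_{a=0}^4\frac{4^a}{(a!)^2}\,w^a\bar w^a .
\]
By \eqref{eq:rotation}, $e^{\vartheta J'}$ multiplies $w$ by $e^{2\mathrm i\vartheta}$, so it fixes this sum. Put $\zeta=\sum_{A\in\mathcal H}[L_A]$. By Step 1, $\ch(\zeta)$ is a rational polynomial in divisor classes on $K'$.

\smallskip
Step 3. \emph{Clearing denominators.} Let $\mathcal R$ be the subring of the topological $K$-ring of $K'$ spanned by holomorphic line bundles. It is stable under the Adams operations $\psi^d$. The $\Q$-span of $\ch(\mathcal R)$ is the graded subalgebra generated by divisor classes. Choose $d_1>0$ with $d_1\ch_k(\zeta)\in\ch(\mathcal R)$ for all $k\ge1$. Since $\ch_k(\psi^{d_1}\zeta)=d_1^k\ch_k(\zeta)$, the class $\psi^{d_1}\zeta$ differs from an element of $\mathcal R$ by a torsion class $\epsilon$.

Suppose that $m\epsilon=0$ with $m>0$. The operation $\psi^m$ acts by $m^k$ on the graded piece of degree $2k$ of the skeleton filtration \cite{Ati66}. So it moves each class killed by $m$ one step deeper into this finite filtration, and a power of $\psi^m$ kills $\epsilon$. Thus for some $d>0$,
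\[
\sum_{A\in\mathcal H}[L_{dA}]=\psi^d\zeta=\sum_l[N_l']-\sum_{l=1}^b[N_l],
\]
where the $N_l'$ and $N_l$ are holomorphic line bundles on $K'$.

\smallskip
Step 4. \emph{Conclusion.} Let $r\ge\max(18,81b+8)$, and take for $A_1,\dots,A_r$ the matrices
\[
0,\ I,\ \dots,\ (r-9)I,\qquad\varphi I,\qquad R,\qquad dA\quad(A\in\mathcal H).
\]
They are distinct, rigidifying, and satisfy \eqref{eq:labels}. The first $r-6$ commute with $j$, so they give holomorphic line bundles on $K'$. Apply Lemma~\ref{lem:padding} to each $N_l$, using $81$ of these bundles each time. It shows that $V=\bigoplus L_{A_i}$ has the $K$-theory class of a holomorphic vector bundle $V'$ on $K'$. Since $r\ge8$, we may identify $V$ and $V'$ as smooth Hermitian bundles.

Let $\Theta_0$ and $\Theta_1$ be the Chern forms of $\cO(1)$ for $V$ over $K$ and for $V'$ over $K'$. By \eqref{eq:coupling}, for large $C'$ the forms $\Theta_s+C'\omega_s$ are all symplectic. They join a K\"ahler form on $Y$ to a K\"ahler form on the projective manifold $\PP(V')$. The K\"ahler forms on $Y$ form a convex set, so the path can be made to start at $\omega_Y$.
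\end{proof}

\end{document}
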